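# On a nonisothermal Cahn–Hilliard system with interfacial internal energy: global well-posedness in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the thermodynamically consistent model of Alt and Pawlow for phase separation at variable temperature, with the free energy originally proposed by Cahn and Hilliard. The entropy of mixing is multiplied by the absolute temperature, while the nonconvex energy of mixing and the gradient term belong to the internal energy. The system is therefore quasilinear, and the coefficient of its fourth-order part is the inverse temperature. For constant Onsager coefficients, logarithmic or obstacle potentials, and any smooth bounded domain in $\mathbb R^3$, we prove that global weak solutions exist and that every weak solution is strong for positive times. For regular initial data of any size, the solution is strong up to the initial time, unique, and continuously dependent on the data. No viscosity or other regularization is added. The proof combines an $L^{8/3}$ estimate for the internal energy with an iteration on fractional regularity in time.

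## 1. Introduction

A separating binary mixture releases heat, and the temperature in turn decides whether the mixture separates at all. The simplest models of this interplay, due to Caginalp [5], are linearized around a reference temperature. Colli, Gilardi, Signori and Sprekels [8] proved existence, continuous dependence and regularity for such a system with singular potentials, a mass source and thermal memory. They also pointed out how incomplete the theory of nonisothermal Cahn–Hilliard systems remains, decades after Alt and Pawlow derived a model obeying both laws of thermodynamics [1] and constructed weak solutions for a class of such systems [2]. The present paper is about that model.

Much depends on where the gradient term of the free energy is placed. If it is proportional to the temperature, as in the work of Penrose and Fife [19], it belongs to the entropy. The equation for the chemical potential is then semilinear, and the internal energy contains no derivatives. For this case, see [14, 20] on uniqueness and strong solutions. Brunk and Fritz [4] recently treated it with variable Onsager coefficients, obtaining generalized solutions with an energy defect and a conditional weak–strong uniqueness result.

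Much less is known when the gradient term belongs to the internal energy, as it does for the regular solutions of Cahn and Hilliard [6]. For the related model of Miranville and Schimperna [16], Marveggio and Schimperna [15] obtained entropy and weak solutions through a priori estimates and weak sequential stability, and left uniqueness open. Giga, Giga, Kajiwara and Tsuda [11] classify the models, ours being of their Type II. For Type I they prove local well-posedness and the stability of certain equilibria, under restrictions on the coefficients. A local result for a regularized model is given in [9]. To our knowledge, neither uniqueness nor global strong solvability for large data has been proved in three dimensions for a nonviscous model with interfacial internal energy.

Let $\Omega\subset\mathbb R^3$ contain the mixture. We denote the order parameter by $\varphi$ and the absolute temperature by $\vartheta>0$, and take the free energy density

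$$\Psi=\vartheta(1-\ln\vartheta)+\vartheta\,\widehat\beta(\varphi)+\lambda(\varphi)+\tfrac12|\nabla\varphi|^2 .\tag{1.1}$$

With $\beta=\partial\widehat\beta$, the Alt–Pawlow system with constant Onsager coefficients reads

$$\partial_t\varphi-\Delta\mu=0\quad\text{in }\Omega\times(0,\infty),\tag{1.2}$$

$$\mu=-\operatorname{div}\frac{\nabla\varphi}{\vartheta}+\xi+\frac{\lambda'(\varphi)}{\vartheta},\qquad \xi\in\beta(\varphi)\quad\text{in }\Omega\times(0,\infty),\tag{1.3}$$

$$\partial_t\Big(\vartheta+\lambda(\varphi)+\tfrac12|\nabla\varphi|^2\Big)+\Delta\frac1\vartheta=0\quad\text{in }\Omega\times(0,\infty),\tag{1.4}$$

$$\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=\partial_{\mathbf n}(1/\vartheta)=0\quad\text{on }\partial\Omega\times(0,\infty),\tag{1.5}$$

$$\varphi|_{t=0}=\varphi_0,\qquad \vartheta|_{t=0}=\vartheta_0\quad\text{in }\Omega.\tag{1.6}$$

Here $\mu$ is the chemical potential divided by the temperature. The quantity differentiated in time in (1.4) is the internal energy $e$, and the entropy is $\ln\vartheta-\widehat\beta(\varphi)$. The main example is

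$$\widehat\beta(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),\qquad \lambda(r)=\vartheta_c(1-r^2),\qquad |r|\le1,\tag{1.7}$$

for which the bulk free energy has two wells below the critical temperature $\vartheta_c$. We also allow $\widehat\beta$ to be the indicator function of $[-1,1]$.

We prove that (1.2)–(1.6) is globally well posed for large regular data. Three features distinguish it from the system in [8], and each requires its own argument.

- Equation (1.3) degenerates where $\vartheta$ is large, and conservation of energy bounds $e$ only in $L^1$. We bound $e$ in $L^{8/3}$ by a weighted Bochner identity, which cancels the coupling between $\nabla(1/\vartheta)$ and $\nabla|\nabla\varphi|^2$.

- The temperature multiplies the highest derivatives of $\varphi$. We use $(\varphi,e)$ as state variables. In these variables the system is an $H^{-1}$ gradient flow of the negative entropy, which is convex apart from the contribution of $\lambda$.

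- The defect of convexity has the unbounded weight $1/\vartheta$. To control it we need $1/\vartheta\in L^{23/3}(0,T;L^6)$, whereas the entropy gives only $L^2(0,T;L^6)$. We close this gap by an iteration on time differences.

Several tools come from earlier work. Monotonicity in $H^{-1}$ is classical for Penrose–Fife systems [14]. The algebraic part of Lemma 4.1 is a Cordes-type argument, similar to those used for quasilinear elliptic equations in [7]. The gain of half a time derivative in Section 5 adapts an idea of Savaré [21] for convex evolution inequalities.

The heat flux throughout is $\nabla(1/\vartheta)$, the law that corresponds to constant Onsager coefficients. We do not treat constant heat conductivity, nor the source and memory terms of [8].

Section 2 contains the assumptions and the results. Continuous dependence is proved in Section 3. In Section 4 we derive the energy estimate and solve a time-discrete problem. Section 5 establishes existence and regularity.

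## 2. Statement of the problem and main results

The set $\Omega\subset\mathbb R^3$ is a bounded connected open set with smooth boundary $\Gamma$, and $Q=\Omega\times(0,T)$. We omit $\Omega$ from the names of function spaces and put $H=L^2$ and $V=H^1$. The norm of $L^p$ is $\|\cdot\|_p$, the norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\overline v=|\Omega|^{-1}\langle v,1\rangle$ for $v\in V^*$. We assume that

$$\widehat\beta:\mathbb R\to[0,+\infty]\ \text{ is convex, l.s.c., and finite exactly on }[-1,1],\qquad\widehat\beta(0)=0,\tag{2.1}$$

$$\lambda\in C^2([-1,1]),\qquad\lambda\ge1,\tag{2.2}$$

and set $\Lambda=\max|\lambda''|$. The condition $\lambda\ge1$ is only a normalization, since adding a constant to $\lambda$ leaves the system unchanged. The data satisfy

$$\varphi_0\in W^{1,16/3},\qquad|\varphi_0|\le1,\qquad|\overline{\varphi_0}|<1,\tag{2.3}$$

$$\vartheta_0\in L^{8/3},\qquad\vartheta_0>0\ \text{a.e.},\qquad\ln\vartheta_0\in L^1.\tag{2.4}$$

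With every pair $(\varphi,\vartheta)$ we associate

$$u=\frac1\vartheta,\qquad e=\vartheta+\lambda(\varphi)+\tfrac12|\nabla\varphi|^2,\qquad\Phi=\int_\Omega\big(\widehat\beta(\varphi)-\ln\vartheta\big),\tag{2.5}$$

and these quantities inherit the subscripts of the pair.

A *weak solution* is a quadruplet $(\varphi,\mu,\xi,\vartheta)$ on $\Omega\times(0,\infty)$ such that $\vartheta>0$ and $\xi\in\beta(\varphi)$ a.e., such that for every $T>0$

$$\varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;W^{1,16/3}),\qquad e\in H^1(0,T;V^*)\cap L^\infty(0,T;L^{8/3}),\tag{2.6}$$

$$\mu,u\in L^2(0,T;V),\qquad\xi\in L^2(0,T;H),\tag{2.7}$$

and such that, for every $v\in V$ and a.e. in time,

$$\langle\partial_t\varphi,v\rangle+\int_\Omega\nabla\mu\cdot\nabla v=0,\tag{2.8}$$

$$\int_\Omega\mu v=\int_\Omega u\nabla\varphi\cdot\nabla v+\int_\Omega\big(\xi+u\lambda'(\varphi)\big)v,\tag{2.9}$$

$$\langle\partial_te,v\rangle-\int_\Omega\nabla u\cdot\nabla v=0,\tag{2.10}$$

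with

$$\varphi(0)=\varphi_0,\qquad e(0)=e_0.\tag{2.11}$$

Note that $u\nabla\varphi\in L^2(Q)$, and that mass and energy are conserved, as one sees by taking $v=1$.

**Theorem 2.1.** *Assume (2.1)–(2.4). Then there is a weak solution such that, for every $T>0$,*

$$\begin{aligned}&\|\varphi\|_{H^1(0,T;V^*)\cap L^\infty(0,T;W^{1,16/3})\cap L^2(0,T;W^{2,16/11})}+\|e\|_{H^1(0,T;V^*)\cap L^\infty(0,T;L^{8/3})}\\&\quad+\|\mu\|_{L^2(0,T;V)}+\|u\|_{L^2(0,T;V)}+\|\xi\|_{L^2(0,T;L^6)}\le K_1.\end{aligned}\tag{2.12}$$

*The constant $K_1$ depends only on $\Omega$, $T$, $\widehat\beta$, $\lambda$, and upper bounds for $(1-|\overline{\varphi_0}|)^{-1}$ and the norms in (2.3)–(2.4).*

The next result is conditional. Its hypothesis will be verified in Theorem 2.3.

**Theorem 2.2.** *Assume (2.1)–(2.2). For $i=1,2$, let $(\varphi_i,\mu_i,\xi_i,\vartheta_i)$ be weak solutions with initial values $(\varphi_{0,i},e_{0,i})$ and with $u_i\in L^{23/3}(0,T;L^6)$. Then*

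$$\begin{aligned}&\|\varphi_1-\varphi_2\|_{L^\infty(0,T;V^*)\cap L^2(0,T;W^{1,16/11})}+\|e_1-e_2\|_{L^\infty(0,T;V^*)}+\|\ln\vartheta_1-\ln\vartheta_2\|_{L^2(Q)}\\&\le K_2\Big(\|\varphi_{0,1}-\varphi_{0,2}\|_{V^*}+\|e_{0,1}-e_{0,2}\|_{V^*}+|\overline{\varphi_{0,1}}-\overline{\varphi_{0,2}}|^{1/2}+|\overline{e_{0,1}}-\overline{e_{0,2}}|^{1/2}\Big).\end{aligned}\tag{2.13}$$

*The constant $K_2$ depends only on $\Omega$, $T$, $\Lambda$, and upper bounds for the norms of the solutions in (2.6)–(2.7) and of $u_i$ in $L^{23/3}(0,T;L^6)$.*

We call a pair $(\varphi,\vartheta)\in W^{1,16/3}\times L^{8/3}$ *regular* if $\vartheta>0$ a.e., $u\in V$, and (2.9) holds for some $\mu\in V$ and some $\xi\in H$ with $\xi\in\beta(\varphi)$ a.e. A weak solution is a regular pair at almost every time. For both potentials of Section 1, a pair is regular whenever $\varphi\in C^3(\overline\Omega)$, $\partial_{\mathbf n}\varphi=0$, $\max|\varphi|<1$, and $\vartheta\in C^2(\overline\Omega)$ is positive. Our main result is the following.

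**Theorem 2.3.** *Assume (2.1)–(2.4), and let $(\varphi_0,\vartheta_0)$ be regular, with associated functions $\mu_0$ and $\xi_0$. Then every weak solution satisfies, for every $T>0$,*

$$\begin{aligned}&\|\varphi\|_{W^{1,\infty}(0,T;V^*)\cap H^1(0,T;W^{1,16/11})\cap L^2(0,T;W^{2,16/11})}+\|\mu\|_{L^\infty(0,T;V)\cap L^2(0,T;H^2)}+\|\xi\|_{L^\infty(0,T;L^6)}\\&\quad+\|u\|_{L^\infty(0,T;V)\cap L^2(0,T;W^{2,8/7})}+\|\ln\vartheta\|_{H^1(0,T;H)}+\|e\|_{H^1(0,T;L^{8/7})}\le K_3.\end{aligned}\tag{2.14}$$

*The constant $K_3$ depends only on the quantities listed for $K_1$ and on upper bounds for $\|\mu_0\|_V$ and $\|u_0\|_V$. In particular, (1.2)–(1.4) hold almost everywhere. Moreover, the entropy balance holds as an equality:*

$$\Phi(t)+\int_0^t\big(\|\nabla\mu\|^2+\|\nabla u\|^2\big)=\Phi_0\qquad\text{for every }t\ge0.\tag{2.15}$$

**Corollary 2.4.** *Assume (2.1)–(2.4).*

(i) *If the initial pair is regular, then the components $\varphi$ and $\vartheta$ of a weak solution are unique. So are $\mu$ and $\xi$ if $\beta$ is single valued, as in (1.7). For two regular initial pairs, (2.13) holds with $K_2$ controlled by the data alone.*

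(ii) *For arbitrary data, every weak solution has the regularity (2.14) on $(t_0,T)$ whenever $0<t_0<T$.*

Part (i) follows from the three theorems. For (ii), apply Theorem 2.3 from a time in $(0,t_0)$ at which the solution is a regular pair. We do not claim uniqueness for initial pairs that are not regular.

**Remark 2.5.** The results also cover cross effects between mass and heat transport, that is,

$$\partial_t\varphi=\Delta(l_{11}\mu-l_{12}u),\qquad\partial_te=\Delta(l_{12}\mu-l_{22}u),$$

with any constant symmetric positive definite matrix $(l_{ij})$. Replacing $\lambda(r)$ by $\lambda(r)-(l_{12}/l_{11})r$ turns this matrix into $\operatorname{diag}(l_{11},\,l_{22}-l_{12}^2/l_{11})$. These two coefficients, the specific heat and the gradient coefficient can then be normalized by scaling.

We now collect some tools. For $z\in V^*$ with $\overline z=0$, let $\mathcal Nz\in V$ be the weak solution with zero mean of $-\Delta\mathcal Nz=z$, $\partial_{\mathbf n}\mathcal Nz=0$. We use on $V^*$ the equivalent Hilbert norm

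$$\|z\|_*^2=\|\nabla\mathcal N(z-\overline z)\|^2+|\overline z|^2,\tag{2.16}$$

with inner product $(\cdot,\cdot)_*$. The Gagliardo–Nirenberg inequalities [18] give

$$\|\nabla v\|_{12/5}\le c\|v\|^a\|v\|_{W^{2,m}}^{1-a}\quad\text{if }\ 0<a\le\tfrac12\ \text{ and }\ \tfrac56a+(1-a)\big(\tfrac1m-\tfrac13\big)=\tfrac5{12},\tag{2.17}$$

$$\|v\|_\infty\le c\|v\|^{7/31}\|v\|_{W^{1,16/3}}^{24/31}.\tag{2.18}$$

For a positive weight $u$, Hölder's inequality gives

$$\|f\|_{16/11}\le\|1/u\|_{8/3}^{1/2}\,\|\sqrt u\,f\|.\tag{2.19}$$

We also use the Nikolskii embedding [23]. If $0<s<1/2$, $f\in L^2(0,T+1;H)$, and $\|f(\cdot+h)-f\|_{L^2(0,T;H)}\le Mh^s$ for $0<h\le1$, then

$$\|f\|_{L^q(0,T;H)}\le c_{q,s}\big(M+\|f\|_{L^2(0,T;H)}\big)\qquad\text{for }q\ge1\text{ with }\tfrac1q>\tfrac12-s.\tag{2.20}$$

Here and below, $c$ denotes constants that may vary from line to line and depend only on the quantities allowed in the statement being proved. A subscript indicates an additional dependence.

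**Lemma 2.6.** *Let $0<a\le1/2$, $0\le b\le1-a$ and $47a+24b\le27$. If $z\in W^{1,16/3}$ and $\overline z=0$, then*

$$\|z\|_{12/5}\le c\,\|z\|_*^a\,\|\nabla z\|_{16/11}^b\,\|\nabla z\|_{16/3}^{1-a-b}.\tag{2.21}$$

*Proof.* Apply (2.17) to $v=\nabla\mathcal Nz$, noting that $m\in(4/3,3]$. By elliptic regularity, $\|z\|_{12/5}\le c\|z\|_*^a\|\nabla z\|_m^{1-a}$. The condition $47a+24b\le27$ is equivalent to

$$\frac{1-a}m\ge\frac{11}{16}\,b+\frac3{16}(1-a-b),$$

so Hölder's inequality yields (2.21). ∎

**Lemma 2.7.** *Let $u\in V$ be positive a.e.*

(i) *If $\int_\Omega(\ln u)^+\le M$, then $\|u\|_V\le c_M(1+\|\nabla u\|)$.*

(ii) *Let $\varphi\in W^{1,16/3}\cap W^{2,16/11}$ with $|\overline\varphi|\le m_0<1$. Let $\mu\in V$ and $\xi\in H$, with $\xi\in\beta(\varphi)$ a.e., satisfy (2.9) with a bounded function $\ell$ in place of $\lambda'(\varphi)$. Then*

$$\|\mu\|_V+\|\xi\|_6+\|\operatorname{div}(u\nabla\varphi)\|_6\le c\,(1+\|\nabla\mu\|+\|u\|_V),\tag{2.22}$$

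*where $c$ depends only on $\Omega$, $\widehat\beta$, $m_0$ and a bound for $\|\ell\|_\infty$.*

*Proof.* In (i), we have $u\le\exp(2M/|\Omega|)$ on at least half of $\Omega$, and Poincaré's inequality applies.

For (ii) we argue as in [17]. Convexity gives $\xi(\varphi-\overline\varphi)\ge(1-m_0)|\xi|-\max_{[-1,1]}\widehat\beta$. Testing by $\varphi-\overline\varphi$ therefore bounds $\|\xi\|_1$ by $c(1+\|\nabla\mu\|+\|u\|)$. Testing by $1$ gives the same bound for $|\overline\mu|$.

Put $f=\mu-u\ell$. Let $\beta_\varepsilon$ be the Yosida approximation and $\beta^\circ$ the minimal section of $\beta$. Testing by $\beta_\varepsilon(\varphi)^5$ and letting $\varepsilon\to0$ gives $\|\beta^\circ(\varphi)\|_6\le\|f\|_6$. We have $\xi=\beta^\circ(\varphi)$ outside at most countably many level sets of $\varphi$. On those sets $\nabla\varphi$ and $D^2\varphi$ vanish a.e., so $\xi=f$ there. Hence $\|\xi\|_6\le2\|f\|_6$. Since $\operatorname{div}(u\nabla\varphi)=\xi-f$, (2.22) follows. ∎

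## 3. Continuous dependence

We write $\mathbf x=(\varphi,e)$ and $\mathbf y=(\mu,-u)$, and extend norms and inner products to pairs. Equations (2.8) and (2.10) are the weak form of $\partial_t\mathbf x=\Delta\mathbf y$. Thus, a.e. in time,

$$\|\partial_t\mathbf x\|_*=\|\nabla\mathbf y\|,\qquad(\mathbf y,\mathbf z)=-(\partial_t\mathbf x,\mathbf z)_*\quad\text{for }\mathbf z\in H\times H\text{ with }\overline{\mathbf z}=0.\tag{3.1}$$

**Lemma 3.1.** *Let $(\varphi_i,\vartheta_i)$, $i=1,2$, be regular pairs, and let $z=\varphi_2-\varphi_1$. Then*

$$\Phi_2-\Phi_1\ge(\mathbf y_1,\mathbf x_2-\mathbf x_1)-\frac\Lambda2\int_\Omega u_1z^2,\tag{3.2}$$

$$2(\mathbf y_2-\mathbf y_1,\mathbf x_2-\mathbf x_1)\ge2\|\ln\vartheta_2-\ln\vartheta_1\|^2+\int_\Omega(u_1+u_2)\big(|\nabla z|^2-\Lambda z^2\big).\tag{3.3}$$

*Proof.* Test (2.9) for the first pair by $z$, and subtract $\int_\Omega u_1(e_2-e_1)$. With $r=\vartheta_2/\vartheta_1$, we obtain

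$$(\mathbf y_1,\mathbf x_2-\mathbf x_1)=\int_\Omega\Big(\xi_1z-(r-1)-\tfrac12u_1|\nabla z|^2-u_1\big[\lambda(\varphi_2)-\lambda(\varphi_1)-\lambda'(\varphi_1)z\big]\Big).$$

Since $\xi_1z\le\widehat\beta(\varphi_2)-\widehat\beta(\varphi_1)$, it follows that

$$\Phi_2-\Phi_1\ge(\mathbf y_1,\mathbf x_2-\mathbf x_1)+\int_\Omega(r-1-\ln r)+\frac12\int_\Omega u_1\big(|\nabla z|^2-\Lambda z^2\big).$$

This implies (3.2). For (3.3), add the same inequality with the indices exchanged and use $r+r^{-1}-2\ge(\ln r)^2$. ∎

**Proof of Theorem 2.2.** Let $w\in L^6$ be positive, with $\|1/w\|_{8/3}\le M$. If $z\in W^{1,16/3}$ and $\overline z=0$, then (2.21) with $a=3/23$ and $b=20/23$, together with (2.19), gives

$$\int_\Omega wz^2\le\|w\|_6\|z\|_{12/5}^2\le c_M\|w\|_6\,\|z\|_*^{6/23}\Big(\int_\Omega w|\nabla z|^2\Big)^{20/23}.$$

We apply Young's inequality and treat the mean value separately. For every $z\in W^{1,16/3}$, this yields

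$$\Lambda\int_\Omega wz^2\le\frac12\int_\Omega w|\nabla z|^2+c_M\big(1+\|w\|_6^{23/3}\big)\|z\|_*^2.\tag{3.4}$$

Now let $\mathbf x$, $\mathbf y$ and $z$ be the differences of the $\mathbf x_i$, $\mathbf y_i$ and $\varphi_i$, and take $w=u_1+u_2$. The mean $\overline{\mathbf x}$ is constant in time, so (3.1) gives

$$\frac12\frac{d}{dt}\|\mathbf x\|_*^2=-(\mathbf y,\mathbf x)+|\Omega|\,\overline{\mathbf y}\cdot\overline{\mathbf x}.$$

By (3.3) and (3.4),

$$\frac d{dt}\|\mathbf x\|_*^2+2\|\ln\vartheta_1-\ln\vartheta_2\|^2+\frac12\int_\Omega w|\nabla z|^2\le c\big(1+\|w\|_6^{23/3}\big)\|\mathbf x\|_*^2+c\|\mathbf y\|\,|\overline{\mathbf x}|.$$

Gronwall's lemma and (2.19) give (2.13). ∎

## 4. Approximation

We construct solutions by a time discretization that preserves the following inequality.

**Lemma 4.1.** *There are a positive function $\omega\in C^\infty(\overline\Omega)$ and constants $\delta,C>0$, depending only on $\Omega$, with the following property. Let $\varphi\in W^{2,6}$ satisfy $\partial_{\mathbf n}\varphi=0$, let $u\in C^1(\overline\Omega)$ be positive, and let $g\in W^{1,\infty}$ satisfy $g\ge1$. Put*

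$$e=\frac1u+\frac12|\nabla\varphi|^2+g,\qquad R=\operatorname{div}(u\nabla\varphi).$$

*Then*

$$\begin{aligned}&\int_\Omega\nabla u\cdot\nabla(\omega e^{5/3})+\delta\int_\Omega e^{2/3}\big(|\nabla\ln u|^2+u|D^2\varphi|^2\big)\\&\qquad\le C\big(1+\|u\|_V^2+\|R\|_6^2\big)\big(\|e\|_{8/3}+\|\nabla g\|_{16/3}^2\big)^{5/3}.\end{aligned}\tag{4.1}$$

*Proof.* Set $k=2/3$ and $J=D^2\varphi\,\nabla\varphi-\Delta\varphi\,\nabla\varphi$. For smooth $\varphi$ we have $\operatorname{div}J=|D^2\varphi|^2-|\Delta\varphi|^2$. The Neumann condition gives $J\cdot\mathbf n\le C_\Gamma|\nabla\varphi|^2$ on $\Gamma$, where $C_\Gamma$ bounds the curvatures of $\Gamma$ (see [13, Sect. 3.1]). Hence, for nonnegative $f\in W^{1,6}$,

$$\int_\Omega f\big(|D^2\varphi|^2-|\Delta\varphi|^2\big)+\int_\Omega\nabla f\cdot J\le C_\Gamma\int_\Gamma f|\nabla\varphi|^2.\tag{4.2}$$

By density, (4.2) holds for $\varphi$ as in the statement. We take $f=\omega ue^k$, where $\omega=\exp(2(k+1)C_\Gamma d)$ and $d\in C^\infty(\overline\Omega)$ equals the distance from $\Gamma$ near $\Gamma$. Observe that

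$$\nabla u\cdot J-u|\Delta\varphi|^2=\nabla u\cdot D^2\varphi\nabla\varphi-R\Delta\varphi=\nabla u\cdot\nabla e+|\nabla\ln u|^2-\nabla u\cdot\nabla g-R\Delta\varphi.$$

Thus (4.2) implies

$$\begin{aligned}\int_\Omega\omega e^k(\nabla u\cdot\nabla e+\mathcal Q)\le{}&\int_\Omega\omega e^k\Big(R\Delta\varphi+\nabla u\cdot\nabla g-\frac{ku}e\nabla g\cdot J\Big)\\&-\int_\Omega ue^k\nabla\omega\cdot J+2C_\Gamma\int_\Gamma\omega ue^{k+1},\end{aligned}\tag{4.3}$$

where

$$\mathcal Q=|\nabla\ln u|^2+u|D^2\varphi|^2+\frac{ku}e\,\nabla(e-g)\cdot J.$$

We claim that $\mathcal Q$ is positive definite. Fix a point, put $A=-\nabla\ln u$ and $N=\sqrt u\,D^2\varphi$, and rotate the axes so that $\sqrt u\,\nabla\varphi=(\rho,0,0)$ with $\rho\ge0$. Then

$$u\,\partial_j(e-g)=A_j+\rho N_{1j},\qquad uJ=\rho\,(-N_{22}-N_{33},\,N_{12},\,N_{13}).$$

With $t=k/(ue)$, the last term of $\mathcal Q$ equals

$$-t\rho(A_1+\rho N_{11})(N_{22}+N_{33})+t\sum_{j=2,3}\big(\rho A_jN_{1j}+\rho^2N_{1j}^2\big).$$

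Since $ue\ge1+\rho^2/2$, we have $t\rho\sqrt{1+\rho^2}\le2k$. By the Cauchy–Schwarz inequality, the expression above is at least

$$-\sqrt2\,k\big(A_1^2+N_{11}^2+N_{22}^2+N_{33}^2\big)-k\sum_{j=2,3}\big(A_j^2+N_{1j}^2\big).$$

Therefore

$$\mathcal Q\ge(1-\sqrt2\,k)\big(|A|^2+|N|^2\big),\qquad1-\sqrt2\,k=1-\tfrac{2\sqrt2}3>0.\tag{4.4}$$

Next, an integration by parts gives

$$\begin{aligned}\int_\Omega\nabla u\cdot\nabla(\omega e^{k+1})={}&(k+1)\int_\Omega\omega e^k\nabla u\cdot\nabla e+\int_\Gamma ue^{k+1}\partial_{\mathbf n}\omega\\&-\int_\Omega ue^{k+1}\Delta\omega-(k+1)\int_\Omega ue^k\nabla e\cdot\nabla\omega.\end{aligned}$$

When we insert (4.3), the boundary terms cancel, because $\partial_{\mathbf n}\omega=-2(k+1)C_\Gamma\omega$. For the remaining terms we use $e\ge1$, $ue\ge1$ and $|\nabla\varphi|^2\le2e$, which give

$$|\Delta\varphi|\le c\sqrt e\,|N|,\qquad u|J|\le c\sqrt{ue}\,|N|,\qquad u|\nabla e|\le c\sqrt{ue}\,(|A|+|N|)+u|\nabla g|.$$

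By (4.4) and Young's inequality, for a suitable $\delta>0$ the left-hand side of (4.1) is at most

$$\begin{aligned}&c\int_\Omega\Big(e^{5/3}(R^2+u)+u|\nabla g|^2+e^{2/3}|\nabla u|\,|\nabla g|\Big)\\&\quad\le c\Big(\|R^2+u\|_3\,\|e\|_{5/2}^{5/3}+\|u\|\,\|\nabla g\|_4^2+\|\nabla u\|\,\|e\|_{8/3}^{2/3}\|\nabla g\|_4\Big).\end{aligned}$$

Since $\|e\|_{8/3}\ge|\Omega|^{3/8}$, this proves (4.1). ∎

We now define the scheme. Fix $m_0\in(|\overline{\varphi_0}|,1)$ and a small step $\tau>0$. Suppose that

$$\varphi^n\in W^{1,\infty},\quad|\varphi^n|\le1,\quad|\overline{\varphi^n}|\le m_0,\qquad\vartheta^n>0,\quad\vartheta^n,\,1/\vartheta^n\in L^\infty,\tag{4.5}$$

and let $e^n$ and $\Phi^n$ be given by (2.5). We seek $\varphi,u\in W^{2,6}$ and $\mu\in H^2$ with vanishing normal derivatives, and $\xi\in L^6$, such that $u>0$ on $\overline\Omega$ and

$$\varphi-\varphi^n=\tau\Delta\mu,\tag{4.6}$$

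$$\mu=-\operatorname{div}(u\nabla\varphi)+\xi+u\ell,\qquad\xi\in\beta(\varphi),\tag{4.7}$$

$$e-e^n=-\tau\Delta u,\qquad e=\frac1u+\frac12|\nabla\varphi|^2+g.\tag{4.8}$$

Here, in the spirit of convex splitting [10],

$$g=\lambda(\varphi^n)+\lambda'(\varphi^n)(\varphi-\varphi^n)+\tfrac\Lambda2(\varphi-\varphi^n)^2,\qquad\ell=\lambda'(\varphi^n)+\Lambda(\varphi-\varphi^n).$$

The function $g$ is convex in $\varphi$ with derivative $\ell$, and

$$0\le g-\lambda(\varphi)\le\Lambda|\varphi-\varphi^n|^2,\qquad|\nabla g|\le c(|\nabla\varphi|+|\nabla\varphi^n|),\qquad|\ell|\le c.\tag{4.9}$$

We then set $\varphi^{n+1}=\varphi$ and $\vartheta^{n+1}=1/u+g-\lambda(\varphi)\ge1/u$. This pair again satisfies (4.5), and $e^{n+1}=e$. We label the other unknowns of the step by $n+1$ as well.

To start the scheme, we choose $\varphi^0$ satisfying (4.5) and converging to $\varphi_0$ in $W^{1,16/3}$ as $\tau\to0$. We take $\vartheta^0=\min\{\max\{\vartheta_0,\tau\},1/\tau\}$.

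**Solution to the discrete problem.** In this step only, constants may depend on $\tau$, $\varphi^n$ and $\vartheta^n$. We use the Leray–Schauder theorem [12, Thm. 11.6]. Let $X$ be a Banach space and let $\mathcal T:X\times[0,1]\to X$ be continuous and compact, with $\mathcal T(\cdot,0)=0$. If the fixed points of the maps $\mathcal T(\cdot,s)$ are uniformly bounded, then $\mathcal T(\cdot,1)$ has a fixed point.

Take $X=C^1(\overline\Omega)$. Given $w\in X$, put $u=\exp w$. Let $\varphi$ be the unique minimizer of the strictly convex functional

$$I(\varphi)=\int_\Omega\Big(u\big(\tfrac12|\nabla\varphi|^2+g\big)+\widehat\beta(\varphi)\Big)+\frac1{2\tau}\|\varphi-\varphi^n\|_*^2$$

on $\{\varphi\in V:\overline\varphi=\overline{\varphi^n}\}$. The usual Yosida approximation, with the test functions of Lemma 2.7, shows that (4.6)–(4.7) hold for some $\mu\in H^2$ and $\xi\in H$, and that $\varphi\in H^2$. Since $|\varphi|\le1$, equation (4.6) bounds $\|\nabla\mu\|$. Hence (2.22) gives

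$$\|\operatorname{div}(u\nabla\varphi)\|_6\le c(1+\|u\|_V).\tag{4.10}$$

So $\varphi$ is bounded in $W^{2,6}$ when $w$ is bounded in $X$. Next, solve

$$-\tau\Delta\widehat u+\widehat u-\frac1{\widehat u}=s\big(u+\tfrac12|\nabla\varphi|^2+g-e^n\big),\qquad\partial_{\mathbf n}\widehat u=0.$$

The right-hand side is bounded, and $r\mapsto r-1/r$ increases from $(0,\infty)$ onto $\mathbb R$. Positive constants therefore serve as sub- and supersolutions, and there is a unique positive solution $\widehat u\in W^{2,6}$. We put $\mathcal T(w,s)=\ln\widehat u$. This map is compact because $W^{2,6}$ embeds compactly in $X$, and it is continuous because both problems are uniquely solvable. It vanishes for $s=0$.

A fixed point satisfies

$$-\tau\Delta u+(1-s)u-\frac1u=s\big(\tfrac12|\nabla\varphi|^2+g-e^n\big).\tag{4.11}$$

In particular $-\tau\Delta u+u-1/u\ge-\|e^n\|_\infty$, so $1/u\le c$ by comparison. Testing (4.11) by $u$ and using $I(\varphi)\le I(\varphi^n)$, we find

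$$\tau\|\nabla u\|^2+(1-s)\|u\|^2+s\int_\Omega u\vartheta^n\le|\Omega|+\int_\Omega\widehat\beta(\varphi^n).$$

Thus $\|u\|_V\le c$, and (4.10) bounds $R=\operatorname{div}(u\nabla\varphi)$ in $L^6$.

Now put $\widetilde e=1/u+\frac s2|\nabla\varphi|^2+1+sg$. Then (4.11) reads

$$-\tau\Delta u=\widetilde e-1-se^n-(1-s)u.$$

We test by $\omega\widetilde e^{\,5/3}$ and apply Lemma 4.1 to $\sqrt s\,\varphi$, $u$ and $1+sg$. As $|\nabla(sg)|^2\le c\widetilde e$, we obtain $\|\widetilde e\|_{8/3}^{8/3}\le c\|\widetilde e\|_{8/3}^{5/3}$. Hence $u$ is bounded in $W^{2,8/3}\subset W^{1,6}$.

From $\Delta\varphi=(R-\nabla u\cdot\nabla\varphi)/u$ we then get

$$\|\varphi\|_{W^{2,6}}\le c(1+\|\nabla\varphi\|_\infty)\le c+\tfrac12\|\varphi\|_{W^{2,6}}.$$

So (4.11) bounds $u$ in $W^{2,6}$, and $w=\ln u$ is bounded in $X$. The Leray–Schauder theorem applies, and for $s=1$ equation (4.11) is (4.8).

**First uniform estimate.** From now on, constants are independent of $\tau$, and $n$ ranges over the indices with $n\tau\le T$. By (4.6) and (4.8), the mean values of $\varphi^n$ and $e^n$ do not depend on $n$.

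Test (4.7) by $\varphi^n-\varphi$. By convexity and (4.6),

$$\tau\|\nabla\mu\|^2\le\int_\Omega\big(\widehat\beta(\varphi^n)-\widehat\beta(\varphi)\big)+\int_\Omega u(e^n-e)+\int_\Omega(1-u\vartheta^n).$$

The second integral equals $-\tau\|\nabla u\|^2$, and $1-u\vartheta^n\le-\ln u-\ln\vartheta^n$. Hence

$$\Phi^{n+1}\le\int_\Omega\big(\widehat\beta(\varphi)+\ln u\big)\le\Phi^n-\tau\|\nabla\mu\|^2-\tau\|\nabla u\|^2.$$

Moreover, $\Phi^0\le c$, $\Phi^n\ge-\int_\Omega e^0$ and $\int_\Omega(\ln u)^-\le\int_\Omega e^0$. It follows that $\int_\Omega(\ln u^{n+1})^+\le c$ and that the sum of the dissipation terms is bounded. Lemma 2.7 gives

$$\tau\sum_n\Big(\|u^{n+1}\|_V^2+\|\mu^{n+1}\|_V^2+\|\xi^{n+1}\|_6^2+\|R^{n+1}\|_6^2\Big)\le c.\tag{4.12}$$

**Second uniform estimate.** Let $M^n=\int_\Omega\omega(e^n)^{8/3}$, and let $M$ be the maximum of the numbers $M^n$ and $M^{n+1}$ over our range of indices. By (4.9), $\|\nabla g\|_{16/3}^2\le cM^{3/8}$. We test (4.8) by $\omega e^{5/3}$, and use the convexity of $r\mapsto r^{8/3}$ and Lemma 4.1. This yields

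$$\tfrac38(M^{n+1}-M^n)+\delta\tau\int_\Omega u|D^2\varphi|^2\le c\,\tau\big(1+\|u\|_V^2+\|R\|_6^2\big)M^{5/8}.$$

Summing and using (4.12), we get $M\le M^0+cM^{5/8}$, so $M\le c$. In view of (2.19),

$$\max_n\Big(\|e^{n+1}\|_{8/3}+\|\varphi^{n+1}\|_{W^{1,16/3}}\Big)+\tau\sum_n\|\varphi^{n+1}\|_{W^{2,16/11}}^2\le c.\tag{4.13}$$

## 5. Existence and regularity

### 5.1. Proof of Theorem 2.1

We use the subscript $\tau$ for the piecewise constant interpolants that take the values with index $n+1$ on $(n\tau,(n+1)\tau]$. By (4.6), (4.8), (4.12) and (4.13), the piecewise affine interpolants of $\varphi^n$ and $e^n$ are bounded in the spaces (2.6). The embeddings $W^{1,16/3}\subset C(\overline\Omega)$ and $L^{8/3}\subset V^*$ are compact. By [22, Cor. 4], these interpolants are relatively compact in $C(\overline Q)$ and $C([0,T];V^*)$, respectively.

Hence, along a diagonal sequence and for every $T$,

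$$\varphi_\tau\to\varphi\ \text{ uniformly in }Q,\qquad e_\tau\to e\ \text{ in }L^\infty(0,T;V^*),$$

$$\mu_\tau\rightharpoonup\mu,\quad u_\tau\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad\xi_\tau\rightharpoonup\xi\ \text{ in }L^2(0,T;L^6).$$

Equicontinuity and (4.9) show that $g_\tau\to\lambda(\varphi)$ and $\ell_\tau\to\lambda'(\varphi)$ uniformly. Interpolating with the bound in $L^2(0,T;W^{2,16/11})$, we see that $\nabla\varphi_\tau\to\nabla\varphi$ in measure. By (4.13), this convergence also holds in $L^4(Q)$. Therefore

$$\frac1{u_\tau}=e_\tau-g_\tau-\tfrac12|\nabla\varphi_\tau|^2\ \longrightarrow\ \vartheta:=e-\lambda(\varphi)-\tfrac12|\nabla\varphi|^2$$

weakly in $L^2(Q)$ and strongly in $L^2(0,T;V^*)$. In particular, $\int_Qu_\tau\cdot(1/u_\tau)\to\int_Qu\vartheta$.

A maximal monotone graph in a Hilbert space contains the weak limit of a sequence of its points if their inner products converge to the inner product of the limit [3, Prop. 2.5]. We apply this in $L^2(Q)$ to the graph $r\mapsto-1/r$ on $(0,\infty)$ and to $\beta$. It gives $u>0$, $\vartheta=1/u$ and $\xi\in\beta(\varphi)$ a.e.

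We can now pass to the limit in (4.6)–(4.8), first with smooth test functions, and obtain (2.8)–(2.11). Estimate (2.12) follows by lower semicontinuity. ∎

### 5.2. Proof of Theorem 2.3

Fix any weak solution, and extend it to $t<0$ by the constant value $(\varphi_0,\mu_0,\xi_0,\vartheta_0)$. It is then a regular pair for a.e. $t\in\mathbb R$. Moreover, $\mathbf x$ is locally $H^1$ in time with values in $V^*\times V^*$, and $\partial_t\mathbf x=0$ for $t<0$.

For $0<h\le1$, put

$$\delta_hf=f(\cdot+h)-f,\qquad u^h=u+u(\cdot+h),\qquad Y=\|\partial_t\mathbf x\|_*^2,$$

$$B_T(h)=\int_{-2}^T\!\int_\Omega u^h|\delta_h\varphi|^2,\qquad D_T(h)=\sup_{t\le T}\|\delta_h\mathbf x(t)\|_*^2+\int_{-2}^T\!\int_\Omega u^h|\nabla\delta_h\varphi|^2.$$

We abbreviate $L^p(-2,T;X)$ to $L^p_T(X)$. All differences $\delta_h\mathbf x$ have zero mean.

For the moment, constants may also depend on the norms of $\varphi$, $e$ and $u$ in (2.6)–(2.7) over an interval $(0,T')$, where $T'$ depends only on $T$. They never depend on $h$. We consider the property

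$$\text{for every }T>0,\qquad B_T(h)\le c\,h^{2\sigma}\quad\text{for }0<h\le1.\tag{$P_\sigma$}$$

We shall prove it for some $\sigma>1/2$ and then raise $\sigma$ beyond $20/23$.

**Estimate of time differences.** Apply (3.3) at the times $t$ and $t+h$, and use (3.1). For $-h<t<0$ there is the additional term $(\mathbf y_0,\delta_h\mathbf x)$. We obtain

$$\begin{aligned}&\frac d{dt}\|\delta_h\mathbf x\|_*^2+2\|\delta_h\ln\vartheta\|^2+\int_\Omega u^h|\nabla\delta_h\varphi|^2\\&\qquad\le\Lambda\int_\Omega u^h|\delta_h\varphi|^2+2\|\nabla\mathbf y_0\|\,\|\delta_h\mathbf x\|_*\,\mathbf 1_{(-h,0)}.\end{aligned}\tag{5.1}$$

Since $\delta_h\mathbf x=0$ for $t\le-h$, integration and Young's inequality give

$$D_T(h)\le c\big(h^2+B_T(h)\big).\tag{5.2}$$

**A first exponent.** Let $z=\delta_h\varphi$ and $\psi=\mathcal Nz$. Then

$$\int_\Omega u^hz^2=\int_\Omega u^h\nabla z\cdot\nabla\psi+\int_\Omega z\,\nabla u^h\cdot\nabla\psi.$$

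The function $z$ is bounded in $W^{1,16/3}$, uniformly in time. Hence $\|z\|\le c\|z\|_*^{1/2}$, and (2.18) gives $\|z\|_\infty\le c\|z\|_*^{1/10}$. We also have

$$\|\nabla\psi\|_{12/5}\le\|\nabla\psi\|^{3/4}\|\nabla\psi\|_6^{1/4}\le c\|z\|_*^{3/4}.$$

Since $\|z\|_*\le c$, it follows for every $\varepsilon>0$ that

$$\int_\Omega u^hz^2\le\varepsilon\int_\Omega u^h|\nabla z|^2+c_\varepsilon\|u^h\|_V\|z\|_*^{11/10}.$$

By (2.6), $\|z\|_{L^2_T(V^*)}\le ch$ and $\|z\|_{L^\infty_T(V^*)}\le ch^{1/2}$. Thus

$$B_T(h)\le\varepsilon D_T(h)+c_\varepsilon h^{21/20}.$$

Together with (5.2), this proves $(P_{21/40})$.

**The entropy balance.** The function $\Phi$ is locally integrable in time, since $|\ln\vartheta|\le\vartheta+u$. Applying (3.2) in both directions, we have for a.e. $t$

$$(\mathbf y(t),\delta_h\mathbf x)-\frac\Lambda2\int_\Omega u^h|\delta_h\varphi|^2\le\delta_h\Phi\le(\mathbf y(t+h),\delta_h\mathbf x)+\frac\Lambda2\int_\Omega u^h|\delta_h\varphi|^2.\tag{5.3}$$

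Divide by $h$ and let $h\to0$. Since $B_T(h)=o(h)$, both bounds converge in $L^1_{\rm loc}(\mathbb R)$ to $\langle\partial_t\mathbf x,\mathbf y\rangle=-Y$. So $\Phi'=-Y$ in the sense of distributions, and (2.15) holds for a.e. $t$.

In particular, $\int_\Omega(\ln u)^+\le\Phi_0+\int_\Omega e_0$, and Lemma 2.7(i) gives

$$\|u\|_V\le c(1+\|\nabla u\|)\qquad\text{a.e. in time.}\tag{5.4}$$

**Gain of half a derivative.** Assume $(P_\sigma)$ for some $\sigma\in(1/2,1)$. By (5.2) and (2.19),

$$\|\delta_h\mathbf x\|_{L^\infty_T(V^*)}+\|\nabla\delta_h\varphi\|_{L^2_T(L^{16/11})}\le ch^\sigma.\tag{5.5}$$

We use (3.2) between the times $0$ and $h$, and then (2.21) with $a=1/2$ and $b=0$. For a.e. $h$, this gives

$$\int_0^hY\le\|\nabla\mathbf y_0\|\,\|\mathbf x(h)-\mathbf x_0\|_*+\frac\Lambda2\|u_0\|_6\|\varphi(h)-\varphi_0\|_{12/5}^2\le c\|\mathbf x(h)-\mathbf x_0\|_*\le ch^\sigma.\tag{5.6}$$

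By continuity, $\int_0^hY\le ch^\sigma$ for every $h\in(0,1]$.

For a.e. $t>0$, the first inequality in (5.3) and (3.1) give

$$\int_t^{t+h}Y\le(\partial_t\mathbf x(t),\delta_h\mathbf x(t))_*+\frac\Lambda2\int_\Omega u^h|\delta_h\varphi|^2.$$

Consequently,

$$\begin{aligned}\int_0^h\|\delta_s\partial_t\mathbf x(t)\|_*^2\,ds&=\int_t^{t+h}Y-2(\partial_t\mathbf x(t),\delta_h\mathbf x(t))_*+hY(t)\\&\le hY(t)-\int_t^{t+h}Y+\Lambda\int_\Omega u^h|\delta_h\varphi|^2.\end{aligned}$$

After integration over $t\in(0,T)$, the first two terms on the right contribute at most $h\int_0^hY$. Negative times also contribute at most $h\int_0^hY$ to the integral of the left-hand side. By (5.6) and $(P_\sigma)$,

$$\int_0^h\|\delta_s\partial_t\mathbf x\|_{L^2_T(V^*)}^2\,ds\le c(h^{1+\sigma}+h^{2\sigma})\le ch^{2\sigma}.$$

We write $\delta_hf=\delta_sf+(\delta_{h-s}f)(\cdot+s)$ and average over $s\in(0,h)$. Using the last estimate with $T+1$ in place of $T$, we find

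$$\|\delta_h\partial_t\mathbf x\|_{L^2_T(V^*)}\le ch^{\sigma-1/2}.\tag{5.7}$$

This has two consequences. First, $\|\delta_h\nabla u\|=\|\delta_h\partial_te\|_*$ for $t>0$. So (2.20) and (5.4) yield

$$\|u\|_{L^q_T(V)}\le c_q\qquad\text{for }q\ge1\text{ with }\tfrac1q>1-\sigma.\tag{5.8}$$

Second, $\delta_h^2\varphi(t)=\int_t^{t+h}\delta_h\partial_t\varphi$. So (5.7) and (5.5) yield

$$\|\delta_h^2\varphi\|_{L^2_T(V^*)}\le ch^{\sigma+1/2},\qquad\|\nabla\delta_h^2\varphi\|_{L^2_T(L^{16/11})}\le ch^\sigma.\tag{5.9}$$

**Improvement of the exponent.** We continue to assume $(P_\sigma)$. Take $\rho\in(1/2,\sigma)$ and put

$$a(\rho)=\min\Big\{\frac12,\ \frac{27-24\rho}{23}\Big\},\qquad b=\rho-a(\rho).$$

These exponents are admissible in Lemma 2.6. We apply (2.21) to $\delta_h^2\varphi$, which is bounded in $W^{1,16/3}$, and raise it to the power $2/\rho$. Since $a+b=\rho$, Hölder's inequality in time and (5.9) give

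$$\|\delta_h^2\varphi\|_{L_T^{2/\rho}(L^{12/5})}\le c\,h^{a(\sigma+1/2)+b\sigma}=c\,h^{\sigma\rho+a(\rho)/2}.$$

Let $0<\sigma'<1$ satisfy $\sigma'\le\sigma\rho+a(\rho)/2$. Choose the integer $j_0\ge0$ with $2^{j_0}h\in(1/2,1]$. Iterating the identity $\delta_h=\frac12\delta_{2h}-\frac12\delta_h^2$, we get

$$\|\delta_h\varphi\|_{L_T^{2/\rho}(L^{12/5})}\le c\,2^{-j_0}+c\sum_{0\le j<j_0}2^{-j}(2^jh)^{\sigma'}\le ch^{\sigma'}.$$

We now use (5.8) with $1/q=1-\rho$ and conclude that

$$B_T(h)\le\|u^h\|_{L^q_T(L^6)}\,\|\delta_h\varphi\|^2_{L_T^{2/\rho}(L^{12/5})}\le ch^{2\sigma'}.$$

Since $\rho$ may be taken arbitrarily close to $\sigma$, we have shown that $(P_\sigma)$ implies $(P_{\sigma'})$ whenever

$$0<\sigma'<\min\{1,G(\sigma)\},\qquad G(\sigma)=\sigma^2+\tfrac12a(\sigma).$$

The gain is

$$G(\sigma)-\sigma=\min\Big\{\big(\sigma-\tfrac12\big)^2,\ \frac{46\sigma^2-70\sigma+27}{46}\Big\}.$$

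The quadratic $46\sigma^2-70\sigma+27$ has discriminant $-68$ and minimum value $17/46$. Hence $G(\sigma)-\sigma\ge1/1600$ for $\sigma\in[21/40,9/10]$.

Starting from $(P_{21/40})$, we therefore reach $(P_{9/10})$ in a fixed finite number of steps. As $9/10>20/23$, estimate (5.8) gives

$$\|u\|_{L^{23/3}_T(V)}\le c\qquad\text{for every }T>0.\tag{5.10}$$

**Conclusion of the proof.** Estimate (5.10) holds for every weak solution with the given data. By Theorem 2.2, the components $\varphi$ and $\vartheta$ coincide with those constructed in Theorem 2.1. Hence $\varphi\in L^2(0,T;W^{2,16/11})$, and (2.12) shows that all the constants above have the dependence stated for $K_3$.

We insert (3.4) with $w=u^h$ in (5.1). By (5.10), Gronwall's lemma and (2.19),

$$\|\delta_h\mathbf x\|_{L^\infty_T(V^*)}+\|\delta_h\ln\vartheta\|_{L^2_T(H)}+\|\nabla\delta_h\varphi\|_{L^2_T(L^{16/11})}\le ch.\tag{5.11}$$

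This proves the bounds for $\partial_t\varphi$ and $\ln\vartheta$ in (2.14). It also shows that $\Phi$ has a continuous representative, so (2.15) holds at every time. By (3.1), (5.4) and (2.22), we obtain the bounds for $u$ and $\mu$ in $L^\infty(0,T;V)$ and for $\xi$ in $L^\infty(0,T;L^6)$.

Finally, we have the pointwise inequality

$$|\delta_he|\le\big(\vartheta+\vartheta(\cdot+h)\big)|\delta_h\ln\vartheta|+c|\delta_h\varphi|+\big(|\nabla\varphi|+|\nabla\varphi(\cdot+h)|\big)|\nabla\delta_h\varphi|.$$

Since $\frac38+\frac12=\frac3{16}+\frac{11}{16}=\frac78$, estimate (5.11) bounds $\partial_te$ in $L^2(0,T;L^{8/7})$. Moreover, $\partial_t\varphi$ is bounded in $L^2(0,T;H)$, because $W^{1,16/11}\subset H$. Elliptic regularity in (2.8) and (2.10) gives the remaining bounds for $\mu$ and $u$ in (2.14). ∎

**Remark 5.1.** The exponent $8/3$ meets two opposing requirements. The argument for (4.4) controls $e$ in $L^p$, with $p=k+2$, only for $p<2+1/\sqrt2$. On the other hand, with $p=2$ the quadratic governing the gain would be a multiple of $(5\sigma-3)(\sigma-1)$, and the iteration would stop at $\sigma=3/5$.
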